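\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\val}{\mathrm{val}}

\title{The Value of Interaction in Selling Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers information to a decision maker whose private type is correlated with the state. She cannot pay him, and he may walk away at any time. The one-round revelation principle is known to fail in this setting. We determine how much of it survives. With $n$ buyer types and $2\le r\le n$, mechanisms with $r$ rounds always earn an $\Omega(\sqrt{r/n})$ fraction of the optimal sequential revenue, for arbitrary states, actions and payoffs. One round guarantees only $1/n$. The square-root bound is tight for all $r$, already with three states, two actions and type-independent payoffs. With two states and two actions, and with the buyer's belief as his only private information, we give an exact formula for the optimal sequential revenue under every type distribution. For matching payoffs it shows that $r\ge2$ rounds earn an $r/(r+4)$ fraction of the optimum, whereas one round can lose a factor of $(1+o(1))\ln n$ and no more.
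\end{abstract}

\section{Introduction}

Information is often sold in stages. A credit bureau may tell a lender for free that an applicant's file carries a flag, and then charge for saying what the flag is. A consultant may bill each phase of a study, with the client free to stop after any of them. Such arrangements matter when the buyer already knows something about the state. A lender who is suspicious of the applicant expects to see a flag more often, and so expects to pay more under the same contract. The seller can use this difference to screen buyers. But a request for payment is then itself a signal, and the buyer can keep the signal and refuse to pay.

When the buyer's type is independent of the state, stages are useless: a menu of experiments with upfront prices is optimal \citep{BKP}. \citet{LSX} build on this revelation principle to find the optimal mechanism in closed form for a buyer with two actions. With correlation, a single round of disclosure still suffices if the seller can take a deposit and return part of it, but the deposit may be enormous \citep{BKP,CXZ}. Without refunds the principle fails. \citet{BKP} left the resulting design problem open, and anticipated that it would require ways of bounding the revenue of interactive protocols directly. \citet{LSX} close their paper by pointing to the same problem, and restrict their correlated extension to one round.

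This paper asks what such a restriction costs. If the seller may use only $r$ rounds, what fraction of the optimal sequential revenue can she be sure to keep?

\subsection*{Main Result}

We answer this question up to a constant factor in the general model. With $n$ types, the worst-case fraction is
\[
\Theta(1/n)\quad\text{for } r=1,\qquad\qquad \Theta\big(\sqrt{r/n}\,\big)\quad\text{for } 2\le r\le n .
\]
Thus a single payment made after a first signal improves the guarantee from $1/n$ to $1/\sqrt n$. On the other hand, a constant fraction requires $\Omega(n)$ rounds, and $n$ rounds suffice for it. The guarantee does not depend on the number of states or actions. The matching example has three states, two actions, common payoffs and beliefs ordered by likelihood ratio.

The square root comes from combining two screening tools. Payments that depend on signals can separate types whose values for information are close. They can be spread over alternative branches of a protocol, so that each path contains only a few. Lotteries and entry fees separate types whose values are far apart. Balancing the two tools gives the bound, and the example shows that no other tool does better.

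The picture changes in the two-state, two-action model of \citet{BBS}, in which the buyer's type is his belief. There we express the optimal sequential revenue, for every type distribution, as the value of an explicit concave program. For matching payoffs we deduce that two rounds always earn a third of the optimum, and that $r\ge2$ rounds earn $r/(r+4)$ of it, however many types there are. Even in this model one round is not approximately optimal: its worst-case loss is a factor of $\ln n\pm O(\ln\ln n)$.

For general instances we do not describe the optimal mechanism itself. Our result there concerns its revenue.

\subsection*{Related Works}

\textbf{Selling information in one round.} \citet{BBS} and \citet{LSX} characterize optimal menus of experiments, and \citet{BCVZ} compare such menus with a posted price. \citet{BKP} introduce the protocols that we study. They prove $\Omega(n)$ gaps between several classes of one-round mechanisms, and our statement for $r=1$ is in the spirit of those gaps. Both \citet{BKP} and \citet{BBS} give examples in which a sequential mechanism strictly beats every menu. We know of no earlier tight bounds on revenue as a function of the number of rounds.

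\textbf{Selling information gradually.} \citet{HS} show that gradual disclosure helps a seller who faces a hold-up problem. \citet{Mil} studies free information offered to a buyer who has no private type. Closest to our two-state results is the discussion paper of \citet{CIS}. They exploit the fact that different types expect different costs from one payment schedule, show that dynamic mechanisms strictly beat static ones, and characterize the optimal dynamic mechanisms in their model. We have not been able to consult its full text. Theorem~\ref{thm:exact} may overlap with their characterization, so we claim no priority for the form of the two-state protocol. Our main contributions are the bounds in Theorems~\ref{thm:main} and~\ref{thm:two}.

\textbf{Approximation in mechanism design.} We use two standard ideas. One is to discount all prices, so that a buyer who changes his choice must still pay a lot. It is usually attributed to Nisan; see \citet{CHK}. The other is to place types at widely separated scales that contribute equal revenue, as in \citet{BKP} and \citet{HN}.

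\section{Model and Problem Formulation}

\subsection{The Setup}

The seller (she) observes a state $q$ in a finite set $Q$. The buyer (he) has a private type $t\sim F$, which determines his belief about $q$ and his payoff $v(a,q,t)$ from each action $a$ in a finite set $A$. His utility is his payoff minus his payments. We write $\Ex_t$ and $\Prob_t$ when $q$ is drawn from the belief of type $t$. If there are $n$ types, we call them $1,\dots,n$ and their probabilities $f_1,\dots,f_n$.

A signal $X$ is a random variable with a given law in each state. Its value to type $t$ is
\[
\val_t(X)=\Ex_t\big[\max_a \Ex_t[v(a,q,t)\mid X]\big]-\max_a\Ex_t[v(a,q,t)] .
\]
The value of full information is $V_t=\val_t(q)$. We measure utilities relative to acting on the prior.

\subsection{Mechanism Space and the Number of Rounds}

\begin{definition}[\textbf{Sequential Mechanisms}]
A \emph{protocol} is a finite tree with three kinds of internal nodes. At a \emph{seller node} a child is drawn from a distribution that depends on $q$. At a \emph{buyer node} the buyer picks a child. At a \emph{transfer node} the seller demands a positive amount, and the buyer either pays it or leaves. A \emph{mechanism} is a menu of protocols, of which the buyer enters at most one.
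\end{definition}

These are the protocols of \citet{BKP} for an uncommitted buyer, with no transfers from the seller. Allowing the buyer to leave at other nodes changes nothing, since free signals never hurt him. A \emph{plan} specifies a protocol, a deterministic behavior in it, and the final action. Each type uses an optimal plan, with ties broken in the seller's favor. With infinitely many types we require that optimal plans exist and that payments be measurable in the type. Let $\Rev$ be the supremum of the expected payment over all mechanisms.

\begin{definition}[\textbf{$r$-round Mechanisms}]
A mechanism has \emph{$r$ rounds} if every path contains at most one transfer node that is not preceded by a seller node (the \emph{entry fee}), and at most $r-1$ other transfer nodes. Let $\Rev_r$ be the supremum of the revenue over such mechanisms.
\end{definition}

One-round mechanisms are equivalent to menus of experiments with upfront prices. A free signal followed by a paid report takes two rounds.

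\section{The Revenue of Few Rounds}

\begin{theorem}[\textbf{Approximate Revelation Principle}]\label{thm:main}
\quad
\begin{enumerate}
\item In every instance with $n$ types, $\Rev_1\ge \Rev/n$, and for every $r\ge2$,
\[
\Rev_r\ \ge\ \frac{\Rev}{12\,\big\lceil\sqrt{n/(r-1)}\,\big\rceil}.
\]
In particular, $\Rev_r\ge\frac1{34}\sqrt{r/n}\cdot\Rev$ for $2\le r\le n$.
\item For every $n\ge2$ there is an instance with $n$ types, three states, two actions and type-independent payoffs in which $\Rev_1\le \frac2n\Rev$ and
\[
\Rev_r\ \le\ 4\sqrt{r/n}\cdot\Rev\qquad\text{for all } 2\le r\le n .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part 1 is constructive. It converts any given mechanism into an $r$-round mechanism by solving one linear program per type. The revenue bound for the new mechanism holds however the buyer breaks ties.
\end{remark}

\begin{remark}
Part 2 shows that no fixed number of rounds guarantees a positive fraction of $\Rev$ over all instances, even with three states and two actions.
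\end{remark}

\subsection{An Example}\label{sec:example}

Here is the instance for Part 2. Let $M$ be large compared with $n$, and put
\[
u_j=M^{2^j},\qquad D=u_n^3,\qquad B_j=D/u_j\qquad(j=1,\dots,n).
\]
The buyer has a passive action with payoff $0$ and an active action. The joint distribution of state and type is proportional to the weights below.
\[
\begin{array}{l|ccc}
 & \text{bad} & \text{good} & \text{neutral}\\\hline
\text{weight with type } j & 1/u_j & 1/D^2 & 1/B_j\\
\text{payoff of the active action} & -D & D^2 & 0
\end{array}
\]
The three weights vary with $j$ as $(u_j^{-1},1,u_j)$, so the beliefs are ordered by likelihood ratio.

Suppose a plan takes the active action with probability $x$ in the good state and $y$ in the bad state, and has expected payment $\pi_q$ in state $q$. Computed with the weights, its utility to type $j$ is
\begin{equation}\label{eq:weighted}
x-B_j\,y-\Big(\frac{\pi_{\rm bad}}{u_j}+\frac{\pi_{\rm good}}{D^2}+\frac{\pi_{\rm neutral}}{B_j}\Big).
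\end{equation}
We call the bracket the \emph{weighted payment}. Up to a common constant, revenue is the sum of the types' weighted payments. Since $B_j\ge1$, an uninformed buyer stays passive. Each type has weighted value $1$ for full information.

A price that type $k$ can afford is negligible for every $j>k$. To keep $j$ from imitating $k$, the seller can charge about $B_j$ in the neutral state. She must do so while the bad state still has probability about $1/B_j$ of being possible, since otherwise $j$ leaves and takes the active action. These scales are so far apart that each type $j$ needs a payment of his own. Section~\ref{sec:tight} makes this precise.

\subsection{The Power of Interaction with Two States}\label{sec:two}

Now let $Q=A=\{0,1\}$. The type is the belief $\theta=\Prob[q=1]$, drawn from an arbitrary distribution on a set $T\subseteq(0,1)$. Action $q$ is correct in state $q$, and the wrong action in state $q$ loses $\ell_q>0$. This covers every two-state, two-action problem with common payoffs and no dominant action.

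The \emph{loss vector} $z=(z_0,z_1)$ of a plan records, in each state, its expected payment plus its expected loss from wrong actions. Type $\theta$ minimizes $\langle\theta,z\rangle=(1-\theta)z_0+\theta z_1$. A schedule $z:T\to\mathbb R_+^2$ is \emph{admissible} if
\[
\langle\theta,z(\theta)\rangle\le\min\{\langle\theta,z(\theta')\rangle,\ \theta\ell_1,\ (1-\theta)\ell_0\}\qquad\text{for all }\theta,\theta'\in T .
\]
If the buyer could commit to pay, the seller could reveal the state, charge $z_q(\theta)$, and collect all of $\langle\theta,z(\theta)\rangle$. Because he cannot, part of this loss must be imposed through wrong actions. To say how much, define
\begin{align}
\varphi(y)&=\sup_{\theta\in T}\Big[\frac{\langle\theta,z(\theta)\rangle-\theta y}{1-\theta}\Big]^+ ,\label{eq:phi}\\
J_\theta(\eta)&=\frac1{\ell_0}\int_0^{\ell_1}\Big[\varphi\big(\eta+(1-\eta/\ell_1)s\big)-z_0(\theta)\Big]^+e^{s/\ell_0}\,\dd s,\nonumber\\
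\eta_1(\theta)&=\min\{\eta\in[0,z_1(\theta)] : J_\theta(\eta)\le z_0(\theta)\}.\nonumber
\end{align}
Define $\eta_0(\theta)$ in the same way with the two states exchanged.

\begin{theorem}[\textbf{Optimal Sequential Revenue with Two States}]\label{thm:exact}
For every type distribution,
\[
\Rev=\sup_{z\ \mathrm{admissible}}\ \Ex_{\theta\sim F}\big[\langle\theta,z(\theta)\rangle-\theta\,\eta_1(\theta)-(1-\theta)\,\eta_0(\theta)\big].
\]
\end{theorem}

The program is concave, because $J_\theta(\eta)$ is jointly convex in $z$ and $\eta$. Its value is approached by the following protocols. A type with $z_1\ge z_0$ first gets a free signal, which either recommends action $0$ or invites him to continue. If he continues, he is asked for a sequence of small equal payments. In state $1$ all of them are demanded. In state $0$ the seller stops at a random time and announces the state. Types with $z_0>z_1$ get the mirror image.

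For the next result take matching payoffs, $\ell_0=\ell_1=1$, so that $V_\theta=\min\{\theta,1-\theta\}$. Let $\Pi=\sup_p p\cdot\Prob[V_\theta\ge p]$ be the best revenue from a posted price for full information, and let $\Lambda=\Ex[V_\theta]/\Pi$. With $n$ types, $\Lambda\le n$.

\begin{theorem}[\textbf{Rounds with Two States}]\label{thm:two}
With matching payoffs and any type distribution:
\begin{enumerate}
\item $\Rev_r\ge\frac{r}{r+4}\Rev$ for every $r\ge2$.
\item $\Rev\le\big(\ln\Lambda+\ln(4+\ln\Lambda)+11\big)\Rev_1$.
\end{enumerate}
Moreover, there are distributions with $n$ types for which $\Rev_2\ge(\ln n-O(\ln\ln n))\,\Rev_1$.
\end{theorem}

Theorems~\ref{thm:exact} and~\ref{thm:two} are proved in Appendices~\ref{app:exact} and~\ref{app:two}.

\section{Proof of the Main Theorem}

The proof has three steps. We extract a small set of payments from an arbitrary mechanism, assemble them into an $r$-round mechanism, and then analyze the example.

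\subsection{Useful Properties of Sequential Mechanisms}

Fix a mechanism and the plans used in it. Let $U_j\ge0$ and $P_j$ be the utility and the expected payment of type $j$. Let $Y_k$ be the total payment under the plan of type $k$. Let $X_k$ be the pair consisting of $Y_k$ and the action that this plan takes. Then $X_k$ is a signal with finitely many values, and
\begin{equation}\label{eq:own}
U_j+P_j\le\val_j(X_j)\le V_j .
\end{equation}
For $0\le s\le\infty$, let $X_k^s$ equal $X_k$ if $Y_k\le s$, and a blank symbol otherwise. Let $H_k^s$ equal $q$ if $Y_k\le s$, and a blank symbol otherwise. Finally, let
\[
C_{jk}(s)=\Ex_j[\min\{Y_k,s\}]=\int_0^s\Prob_j[Y_k>s']\,\dd s' .
\]

\begin{lemma}[\textbf{Imitation on a Budget}]\label{lem:budget}
For all $j$, $k$ and $s$,
\[
\val_j(X_k^s)\le U_j+C_{jk}(s)\qquad\text{and}\qquad \val_j(H_k^s)+\val_j(X_k)\le V_j+U_j+C_{jk}(s).
\]
\end{lemma}

\begin{proof}
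Type $j$ can follow the plan of type $k$, and leave as soon as it would take his total payment above $s$. Payments are positive, so he leaves in this way exactly when $Y_k>s$. He therefore learns $X_k^s$ and pays at most $\min\{Y_k,s\}$. This gives the first inequality.

Each of the signals $H_k^s$, $X_k$, $X_k^s$ and $(q,Y_k)$ reveals whether $Y_k\le s$. So its optimal payoff is a sum of contributions from the events $\{Y_k\le s\}$ and $\{Y_k>s\}$. On the first event, $H_k^s$ is as good as $(q,Y_k)$, and $X_k$ equals $X_k^s$. On the second, $H_k^s$ equals $X_k^s$, and $X_k$ is no better than $(q,Y_k)$. Since $\val_j(q,Y_k)=V_j$, we get $\val_j(H_k^s)+\val_j(X_k)\le V_j+\val_j(X_k^s)$. Now apply the first inequality.
\end{proof}

A \emph{demand} for type $k$ is a pair $(s,p)$, read as ``ask for $p$ if $Y_k>s$''. Call it \emph{early for $j$} if $C_{jk}(s)<P_j/2$.

\begin{lemma}[\textbf{One Demand per Type}]\label{lem:sparse}
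Let $\mathcal B$ be a set of types with $P_j>0$ for all $j\in\mathcal B$, and let $k\in\mathcal B$. There are at most $|\mathcal B|$ demands $(s_i,p_i)$, with distinct $s_i\ge0$ and with $p_i>0$, such that
\begin{enumerate}
\item[(a)] $\sum_i p_i\Prob_k[Y_k>s_i]\le P_k/2$;
\item[(b)] $\sum_{i\ \text{early for } j}p_i\Prob_j[Y_k>s_i]\ge P_j/4$ for each $j\in\mathcal B$ with $C_{jk}(\infty)\ge P_j/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j$ as in (b), let $\tau_j$ be the least $s$ with $C_{jk}(s)=P_j/2$. Let $s_0<\dots<s_N$ list the number $0$, the values of $Y_k$, and the numbers $\tau_j$. The probabilities $\Prob_j[Y_k>s]$ are constant on each interval $[s_i,s_{i+1})$. Hence the amounts $p_i=(s_{i+1}-s_i)/2$, for $i<N$, satisfy (a) and (b) with equality.

Now minimize the left side of (a) over $p\ge0$, subject to (b). This linear program has at most $|\mathcal B|$ constraints besides non-negativity. So it has an optimal solution with at most $|\mathcal B|$ positive entries.
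\end{proof}

\subsection{Deriving the $r$-round Mechanism}

Posting the price $V_j$ for full information earns at least $f_jV_j\ge f_jP_j$. This gives $\Rev_1\ge\Rev/n$. From now on let $r\ge2$, and put
\[
L=\big\lceil\sqrt{n/(r-1)}\,\big\rceil,\qquad Z=3L-1 .
\]
Sort the types with $P_j>0$ in increasing order of $V_j$. Since $(r-1)L^2\ge n$, we can split them into at most $L$ consecutive blocks $\mathcal B_1,\mathcal B_2,\dots$ of size at most $(r-1)L$. Let $w_l=\min_{j\in\mathcal B_l}V_j$.

For $k\in\mathcal B_l$, take the demands given by Lemma~\ref{lem:sparse} with $\mathcal B=\mathcal B_l$. Divide them into $L$ lists of at most $r-1$ demands each, some possibly empty. The \emph{test} for a list runs as follows. The seller privately draws $Y_k$ given $q$, and goes through the list in increasing order of $s$. At $(s,p)$, she reveals $q$ and stops if $Y_k\le s$, and otherwise asks for $p$. Once the whole list has been paid, she reveals $q$. A buyer who first refuses at $(s,p)$ obtains the value $\val_j(H_k^s)$ from the test.

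The new protocol for $k\in\mathcal B_l$ charges the entry fee $w_l/Z$. The seller then announces one of $Z$ equally likely branches:
\begin{itemize}
\item in one branch she draws $X_k$ given $q$ and reveals it for free;
\item in $L$ branches she runs the $L$ tests, one in each;
\item in $2(l-1)$ branches she reveals $q$ for free;
\item in the remaining $2(L-l)$ branches she reveals nothing.
\end{itemize}
The menu of these protocols has $r$ rounds.

\begin{lemma}\label{lem:pay}
Every optimal plan of a type $j\in\mathcal B_l$ has expected payment at least $P_j/(4Z)$.
\end{lemma}

\begin{proof}
We multiply all utilities by $Z$. Suppose $j$ enters his own protocol and pays every demand. By \eqref{eq:own} and Lemma~\ref{lem:sparse}(a), he gets at least
\[
\Theta=(L+2l-2)V_j-w_l+U_j+P_j/2 .
\]
Since $w_l\le V_j$ and $P_j>0$, we have $\Theta>(L+2l-3)V_j\ge0$. So an optimal plan enters the protocol of some type $k\in\mathcal B_{l'}$ and pays its entry fee.

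If $l'<l$, then at most $1+L+2(l-2)$ branches are informative. The plan yields at most $(L+2l-3)V_j<\Theta$, so it is not optimal. If $l'>l$, the entry fee is already at least $V_j/Z\ge P_j/Z$.

It remains to consider $l'=l$. There are three cases.
\begin{enumerate}
\item Suppose $C_{jk}(\infty)<P_j/2$. By Lemma~\ref{lem:budget}, the branch that reveals $X_k$ is worth less than $U_j+P_j/2$. Each of the other $L+2l-2$ informative branches is worth at most $V_j$. So the plan yields less than $\Theta$.
\item Suppose that in some test the first demand that the plan refuses is early for $j$. By the second inequality of Lemma~\ref{lem:budget}, this test and the branch that reveals $X_k$ are together worth less than $V_j+U_j+P_j/2$. Each of the other $L+2l-3$ informative branches is worth at most $V_j$. Again the plan yields less than $\Theta$.
\item Otherwise $C_{jk}(\infty)\ge P_j/2$, and the plan pays all demands that are early for $j$, because these come first in every list. By Lemma~\ref{lem:sparse}(b), its expected payment is at least $P_j/(4Z)$.\qedhere
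\end{enumerate}
\end{proof}

The remaining types pay at least $0$. So the new mechanism earns at least $\sum_jf_jP_j/(12L)$. Taking the supremum over the original mechanism proves the first bound of Part 1. For $2\le r\le n$ we have $12L\le24\sqrt{2n/r}\le34\sqrt{n/r}$, which gives the second.

\subsection{Tightness}\label{sec:tight}

We return to Section~\ref{sec:example} and measure everything in the units of \eqref{eq:weighted}. We use repeatedly that $B_j\ge u_n^2$, and that $u_k/u_j\le1/M^2$ for $k<j$.

\begin{lemma}\label{lem:high}
For large $M$, we have $\Rev\ge n(1-4n/M)$.
\end{lemma}

\begin{proof}
Let $N_k\le3/u_k$ be the sum of the three weights of type $k$. His protocol charges the entry fee $(1-4n/M)/N_k$. It then asks for the amounts $B_n,B_{n-1},\dots,B_{k+1}$ in this order, and finally reveals the state. In the good and neutral states every amount is demanded. In the bad state $B_i$ is demanded with total probability $1/B_i$, and the seller announces the state when she stops. This is possible because $1/B_i$ decreases along the sequence.

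If type $k$ pays everything, his weighted payment after the fee is
\[
\sum_{i>k}\Big(\frac1{u_k}+\frac{B_i}{D^2}+\frac{u_k}{u_i}\Big)\le\frac{3n}M .
\]
So he obtains positive utility from his own protocol.

No other type $j$ obtains positive utility from it. If $j<k$, the fee alone costs him at least $(1-4n/M)u_k/(3u_j)\ge1$. Let $j>k$. If he pays $B_j$, the neutral state contributes at least $1$ to his weighted payment. If he first refuses at $B_i$ with $i\ge j$, then taking the active action at that point is worth $1-B_j/B_i\le0$.

Hence every type enters his own protocol, and the fee is a weighted payment of $1-4n/M$.
\end{proof}

\begin{lemma}\label{lem:low}
Let $\delta=(2n+3)/M$. Then $\Rev_1\le1+n\delta$, and $\Rev_r\le2\sqrt{n(r+1)}+r+1+n\delta$ for $r\le n$.
\end{lemma}

\begin{proof}
Fix an $r$-round mechanism. Let $x_k$ and $y_k$ be the probabilities in \eqref{eq:weighted} for the plan of type $k$, and let $U_k$ be its utility. Since $U_k\ge0$, we have $B_ky_k\le1$, and the plan's expected payment in the bad state is at most $u_k$.

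Fix $k$. For $j>k$ define the interval
\[
I_j=\big(B_j/M,\ Mu_kB_j\big).
\]
These intervals are disjoint, because $B_j/B_{j+1}=u_j\ge M^2u_k$. Let $\rho_{kj}$ be the probability, in the good state, that the plan of type $k$ makes some payment in $I_j$. Each path has at most $r$ payments, so
\begin{equation}\label{eq:rho}
\sum_{j>k}\rho_{kj}\le r .
\end{equation}

Type $j>k$ can follow the plan of type $k$ until it first calls for a payment larger than $B_j/M$. He then leaves, taking the passive action if the amount lies in $I_j$ and the active action otherwise. If no such payment arises, he acts as $k$ does. We bound each term of \eqref{eq:weighted} for this deviation.
\begin{itemize}
\item In the good state he is active with probability at least $x_k-\rho_{kj}$.
\item In the bad state he is active with probability at most $y_k+1/(MB_j)$, by Markov's inequality. This costs at most $u_k/u_j+1/M\le2/M$.
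\item His payments in the bad state contribute at most $u_k/u_j\le1/M$.
\item In the other two states he pays at most $rB_j/M$, and both weights are at most $1/B_j$. These payments contribute at most $2r/M$.
\end{itemize}
So $U_j\ge x_k-\rho_{kj}-\delta$. The weighted payment $R_j$ of type $j$ is at most $x_j-U_j$. Therefore
\begin{equation}\label{eq:chain}
R_j\le x_j\qquad\text{and}\qquad R_j\le x_j-x_k+\rho_{kj}+\delta\quad\text{for all }k<j .
\end{equation}

If $r=1$, the only payment of type $k$ is an entry fee. It is at most $u_k\le B_j/M$, so all $\rho_{kj}$ vanish. Then $R_j\le(x_j-\max_{k<j}x_k)^++\delta$, where the empty maximum is $0$. These bounds sum to at most $1+n\delta$.

For general $r$, split $[0,1]$ into $K=\lceil\sqrt{n/(r+1)}\,\rceil$ intervals of equal length, and group the types by the interval that contains $x_j$. The smallest index $k$ in a group has $R_k\le1$. By \eqref{eq:chain}, every other member has $R_j\le1/K+\rho_{kj}+\delta$. Using \eqref{eq:rho} in each group,
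\[
\sum_jR_j\le K(r+1)+n/K+n\delta\le2\sqrt{n(r+1)}+r+1+n\delta .\qedhere
\]
\end{proof}

For $2\le r\le n$ we have $2\sqrt{n(r+1)}+r+1\le(\sqrt6+\frac32)\sqrt{rn}<3.95\sqrt{rn}$. Part 2 now follows from Lemmas~\ref{lem:high} and~\ref{lem:low} once $M$ is large enough. This completes the proof of Theorem~\ref{thm:main}.

\section{Generalizations}

\subsection{Two States with Private Payoffs}

Part 2 of Theorem~\ref{thm:main} also holds with two states if payoffs may depend on the type. Delete the neutral state from Section~\ref{sec:example}. Give the good state weight $1/B_j$ with type $j$, and let the active action pay $B_j$ to type $j$ in that state. Then \eqref{eq:weighted} becomes
\[
x-B_jy-\pi_{\rm bad}/u_j-\pi_{\rm good}/B_j .
\]
Lemmas~\ref{lem:high} and~\ref{lem:low} go through with the terms in $1/D^2$ deleted and with ``neutral'' read as ``good''.

So the number of rounds needed with two states and two actions depends on what the buyer knows privately. If only his payoffs are private, one round is optimal \citep{BKP}. If only his belief is private and payoffs are matching, two rounds earn a constant fraction and one round does not. If both are private, a constant fraction can require $\Omega(n)$ rounds.

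\subsection{Cases Left Open}

We do not know whether a bounded number of rounds earns a constant fraction with two states, common payoffs and many actions. The same question is open for two actions and many states when beliefs are ordered by likelihood ratio and the active payoff increases in both the state and the type. Neither of our examples has this monotonicity.

\begin{thebibliography}{99}
\bibitem[Babaioff et al.(2012)]{BKP} M.~Babaioff, R.~Kleinberg and R.~Paes Leme. Optimal mechanisms for selling information. \emph{ACM EC}, 2012. arXiv:1204.5519.
\bibitem[Bergemann et al.(2018)]{BBS} D.~Bergemann, A.~Bonatti and A.~Smolin. The design and price of information. \emph{American Economic Review} 108(1):1--48, 2018.
\bibitem[Bergemann et al.(2022)]{BCVZ} D.~Bergemann, Y.~Cai, G.~Velegkas and M.~Zhao. Is selling complete information (approximately) optimal? \emph{ACM EC}, 2022. arXiv:2202.09013.
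\bibitem[Chawla et al.(2007)]{CHK} S.~Chawla, J.~Hartline and R.~Kleinberg. Algorithmic pricing via virtual valuations. \emph{ACM EC}, 2007.
\bibitem[Chen et al.(2025)]{CIS} C.-H.~Chen, J.~Ishida and W.~Suen. Dynamic pricing of information: belief divergence and surplus extraction. ISER Discussion Paper 1294, University of Osaka, 2025.
\bibitem[Chen et al.(2020)]{CXZ} Y.~Chen, H.~Xu and S.~Zheng. Selling information through consulting. \emph{SODA}, 2020. arXiv:1907.04397.
\bibitem[Hart and Nisan(2019)]{HN} S.~Hart and N.~Nisan. Selling multiple correlated goods: revenue maximization and menu-size complexity. \emph{Journal of Economic Theory} 183, 2019.
\bibitem[H\"orner and Skrzypacz(2016)]{HS} J.~H\"orner and A.~Skrzypacz. Selling information. \emph{Journal of Political Economy} 124(6), 2016.
\bibitem[Liu et al.(2021)]{LSX} S.~Liu, W.~Shen and H.~Xu. Optimal pricing of information. \emph{ACM EC}, 2021.
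\bibitem[Milchtaich(2026)]{Mil} I.~Milchtaich. Freemium model for information provision. arXiv:2609.01468, 2026.
\end{thebibliography}

\appendix

\section{Optimal Revenue with Two States: Proof of Theorem~\ref{thm:exact}}\label{app:exact}

Fix an admissible schedule. Call a loss vector $(x,y)\in\mathbb R_+^2$ \emph{safe} if no type strictly prefers it to his own. By \eqref{eq:phi}, this holds exactly when $x\ge\varphi(y)$. Let $R(\theta)$ be the expression inside the expectation in Theorem~\ref{thm:exact}.

We state the arguments for state $1$; those for state $0$ are symmetric. Rescale money so that $\ell_0=1$, and write $\ell=\ell_1$. The function $\varphi$ is convex, non-increasing and continuous on $[0,\infty)$, with $\varphi(0)\le1$ and $\varphi(\ell)=0$. Fix a type $\theta$, with odds $o=\theta/(1-\theta)$ and loss vector $(z_0,z_1)$. Admissibility and \eqref{eq:phi} give
\begin{equation}\label{eq:support}
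\varphi(z_1)=z_0,\qquad\varphi(y)\ge z_0+o(z_1-y),\qquad z_0\le o(\ell-z_1).
\end{equation}
The function $J=J_\theta$ is continuous and non-increasing on $[0,z_1]$, and $J(z_1)=0$. So $\eta_1=\eta_1(\theta)$ is well defined, and $J(\eta_1)=z_0$ whenever $\eta_1>0$.

If $z_0=0$, then $J(\eta_1)=0$ forces $\varphi(\eta_1)=0$. By \eqref{eq:support}, $\eta_1=z_1$, and so $R(\theta)=0$.

If $z_0>0$, then $z_1<\ell$. Put $m=1-\eta_1/\ell>0$ and $\sigma=(z_1-\eta_1)/m$. Then $\ell-z_1=m(\ell-\sigma)$, and
\[
J(\eta_1)=\int_0^\sigma\big(\varphi(\eta_1+ms)-z_0\big)e^s\,\dd s .
\]
Applying \eqref{eq:support} to this integral yields
\begin{equation}\label{eq:sigma}
om(e^\sigma-1-\sigma)\le z_0\le om(\ell-\sigma),\qquad\text{and hence}\qquad e^\sigma-1\le\ell .
\end{equation}

\subsection{The Upper Bound}

In any mechanism, the loss vectors of the plans used form an admissible schedule, and every plan has a safe loss vector. A type's expected payment is $\langle\theta,z\rangle$ minus his expected loss from wrong actions. So the next lemma and its mirror image show that type $\theta$ pays at most $R(\theta)$.

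\begin{lemma}\label{lem:error}
In state $1$, the plan of type $\theta$ loses at least $\eta_1$ through wrong actions.
\end{lemma}

\begin{proof}
Let $Y$ be the plan's total payment and $a$ its action. Subscripts on $\Ex$ and $\Prob$ now denote the state. We must show that $E=\ell\,\Prob_1[a=0]$ is at least $\eta_1$.

Consider imitating the plan on a budget $s$, and taking action $1$ if the budget would be exceeded. Let $G(s)=\Ex_0(Y-s)^+$, whose right derivative is $G'(s)=-\Prob_0[Y>s]$. The deviation loses at most $z_0-G(s)-G'(s)$ in state $0$. In state $1$ it loses at most
\[
\lambda(s)=\Ex_1\big[\min\{Y,s\}+\ell\,\one\{Y\le s,\ a=0\}\big].
\]
Its loss vector is safe, so
\begin{equation}\label{eq:ode}
\varphi(\lambda(s))-z_0\le-G(s)-G'(s).
\end{equation}
If $z_0=0$, then $G$ vanishes. Taking $s=0$ gives $\varphi(E)=0$, so $J(E)=0$ and $E\ge\eta_1$. We may therefore assume $z_0>0$ and $\eta_1>0$. Then $J(\eta_1)=z_0$ and $\sigma>0$.

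Multiply \eqref{eq:ode} by $e^s$ and integrate over $[0,\sigma]$:
\[
\int_0^\sigma\big(\varphi(\lambda(s))-z_0\big)e^s\,\dd s\le G(0)\le z_0=J(\eta_1).
\]
Let $\omega(s)=-\varphi'(\eta_1+ms)\,e^s$, using right derivatives. It is positive on $[0,\sigma)$ by \eqref{eq:support}. Bounding $\varphi(\lambda(s))$ below by the tangent at $\eta_1+ms$ gives
\begin{equation}\label{eq:dual}
\int_0^\sigma\omega(s)\big(\lambda(s)-\eta_1-ms\big)\,\dd s\ge0 .
\end{equation}

Let $\Omega(\tau)=\int_\tau^\sigma\omega$. Since $-\varphi'$ is non-increasing, \eqref{eq:sigma} gives $\Omega(\tau)\le(e^{\sigma-\tau}-1)\,\omega(\tau)\le\ell\,\omega(\tau)$. On the event $a=0$, with $\tau=\min\{Y,\sigma\}$, we therefore have
\[
\int_0^\sigma\omega(s)\big(\min\{Y,s\}+\ell\,\one\{Y\le s\}\big)\,\dd s=\int_0^\tau\Omega+\ell\,\Omega(\tau)\le\ell\int_0^\sigma\omega .
\]
On the event $a=1$ we use $\min\{Y,s\}\le s$. Taking expectations,
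\[
\int_0^\sigma\omega(s)\lambda(s)\,\dd s\le\int_0^\sigma\omega(s)\big(E+(1-E/\ell)s\big)\,\dd s .
\]
With \eqref{eq:dual} this gives $(E-\eta_1)\int_0^\sigma\omega(s)(1-s/\ell)\,\dd s\ge0$. The integral is positive because $0<\sigma<\ell$. Hence $E\ge\eta_1$.
\end{proof}

\subsection{Protocols that Approach the Bound}

Say that a protocol \emph{implements} $z(\theta)$ if one of its plans has this loss vector and all of its plans have safe loss vectors. In a menu of such protocols, the intended plan is optimal for each type.

By symmetry assume $z_1\ge z_0$. If $z_0=0$, use the free experiment that announces state $1$ with probability $1-z_1/\ell$ when $q=1$, and is silent otherwise. Its undominated plans have loss vectors among $(0,z_1)$ and $(1,0)$, both of which are safe.

Now let $z_0>0$. For an integer $N\ge1$ and $\eta\in[0,z_1]$, define
\[
\mu=1-\eta/\ell,\qquad d=\frac{z_1-\eta}{\mu N},\qquad y_i=\eta+(i-1)\mu d,
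\]
\[
A_1=0,\qquad A_{i+1}=A_i+d\,\big(\varphi(y_i)-A_i\big).
\]
Call $\eta$ \emph{$N$-feasible} if $A_i\le z_0$ for all $i\le N+1$. The value $\eta=z_1$ is always $N$-feasible.

\begin{lemma}\label{lem:implement}
If $\eta$ is $N$-feasible, then some protocol with $N+1$ rounds implements $z(\theta)$ with expected payment at least $\langle\theta,z\rangle-\theta\eta$.
\end{lemma}

\begin{proof}
The $A_i$ are continuous in $\eta$, so we may replace $\eta$ by the least $N$-feasible value. For $i\le N$ let $S_i=\varphi(y_i)-A_i$. We have $\varphi(y_i)\ge z_0\ge A_i$. So the $A_i$ are non-decreasing and $1\ge S_1\ge\dots\ge S_N\ge0$.

If $\eta>0$, minimality gives $d\sum_iS_i=A_{N+1}=z_0$. If $\eta=0$, then $Nd=z_1\ge z_0$. In that case replace each $S_i$ by $\kappa+(1-\kappa)S_i$, choosing $\kappa\in[0,1]$ so that $d\sum_iS_i=z_0$. In both cases,
\begin{equation}\label{eq:deter}
d\sum_{k<i}S_k+S_i\ge\varphi(y_i)\qquad(i\le N).
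\end{equation}

The protocol has no entry fee. The seller first says ``stop'', with probability $1-S_1$ in state $0$ and $1-\mu$ in state $1$. If she does not, she asks for the amount $d$ up to $N$ times. In state $1$ she asks all $N$ times. In state $0$ she asks for the $i$th time with total probability $S_i$. When she has finished asking, she announces the state. We need only consider plans that act correctly after this announcement.

First take the plans that choose action $0$ after ``stop''.
\begin{itemize}
\item Paying every demand has loss vector $(z_0,\eta+\mu Nd)=z$. Its expected payment is $\langle\theta,z\rangle-\theta\eta$.
\item Refusing the $i$th demand and taking action $1$ has loss vector $(d\sum_{k<i}S_k+S_i,\ y_i)$. This is safe by \eqref{eq:deter}.
\item Refusing a demand and taking action $0$ loses at least $\ell$ in state $1$, which is safe.
\end{itemize}

Next take the plans that choose action $1$ after ``stop''. If $\eta=0$ they are dominated. If $\eta>0$, then $S_1=\varphi(\eta)$. Such a plan changes one of the safe vectors $(x,y)$ above, all of which have $y\ge\eta$, into $(x+1-\varphi(\eta),\ y-\eta)$. This is safe, because convexity gives
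\[
\varphi(y-\eta)\le\varphi(y)+\varphi(0)-\varphi(\eta)\le x+1-\varphi(\eta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rate}
Let $z_1\ge z_0>0$ and $r\ge2$. Some protocol with $r$ rounds implements $z(\theta)$ with expected payment at least
\[
\Big(1-\frac{\ell}{r(\ell-\sigma)+e^\sigma-1}\Big)\big(\langle\theta,z\rangle-\theta\eta_1\big).
\]
\end{lemma}

\begin{proof}
If $\sigma=0$, apply Lemma~\ref{lem:implement} with $\eta=z_1=\eta_1$. Otherwise put
\[
N=r-1,\qquad h=\sigma/r,\qquad d=1-e^{-h},\qquad\mu=m\,\frac{\ell-\sigma}{\ell-Nd},\qquad\eta=\ell(1-\mu).
\]
Then $\eta+\mu Nd=z_1$, so $d$ and $\mu$ agree with their earlier definitions. Since $d\le h$ and $\mu\le m$,
\[
y_k=z_1-(r-k)\mu d\ \ge\ z_1-(r-k)mh=\eta_1+mkh .
\]
For $i\le N$ it follows that
\begin{align*}
A_{i+1}=\sum_{k\le i}\varphi(y_k)\int_{(k-1)h}^{kh}e^{s-ih}\,\dd s&\le e^{-ih}\int_0^{ih}\varphi(\eta_1+ms)e^s\,\dd s\\
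&\le e^{-ih}\big(J(\eta_1)+z_0(e^{ih}-1)\big)\le z_0 .
\end{align*}
So $\eta$ is $N$-feasible.

Let $\gamma=\sigma-Nd$. Then $0\le\gamma\le h+Nh^2/2\le(e^\sigma-1)/r$, and
\[
\theta(\eta-\eta_1)=\frac{\theta\ell m\gamma}{\ell-\sigma+\gamma}\le\frac{\ell\cdot\theta m(e^\sigma-1)}{r(\ell-\sigma)+e^\sigma-1}.
\]
By \eqref{eq:sigma}, $\theta m(e^\sigma-1)\le(1-\theta)z_0+\theta m\sigma=\langle\theta,z\rangle-\theta\eta_1$. The claim now follows from Lemma~\ref{lem:implement}.
\end{proof}

We have $\langle\theta,z\rangle-\theta\eta_1\ge R(\theta)$ and $\sigma<\ell$. So as $r\to\infty$, the lower limit of each type's payment is at least $R(\theta)$. Fatou's lemma gives $\Rev\ge\Ex[R(\theta)]$ for every admissible schedule. This proves Theorem~\ref{thm:exact}.

\section{Rounds with Two States: Proof of Theorem~\ref{thm:two}}\label{app:two}

Throughout this appendix $\ell_0=\ell_1=1$.

\subsection{Two or More Rounds}

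By \eqref{eq:sigma}, $\sigma\le\ln2$. On this range $r(1-\sigma)+e^\sigma-1$ is non-increasing in $\sigma$. It is therefore at least $r(1-\ln2)+1\ge1+r/4$. By Lemma~\ref{lem:rate}, every type pays at least $\frac r{r+4}R(\theta)$ in an $r$-round mechanism. Theorem~\ref{thm:exact} now gives Part 1.

\subsection{The Upper Bound against One Round}

Fix an admissible schedule, and let $c(y)=-\varphi'(y)$, which is non-increasing. By \eqref{eq:support}, a type with odds $o$ has $c\ge o$ on $(0,z_1)$ and $c\le o$ on $(z_1,1)$.

For a Borel set $B\subseteq(0,\frac12]$, let $\Pi_B=\sup_pp\cdot\Prob[\theta\in B,\ \theta\ge p]\le\Pi$. We write $\Ex[\,\cdot\,;B]$ for expectation restricted to $B$. Integrating the tail bound $\Pi_B/p$ gives, for $0<a\le b$,
\begin{equation}\label{eq:tail}
\Ex\big[\theta\,\one\{a\le\theta\le b\};B\big]\le\Pi_B\big(1+\ln(b/a)\big).
\end{equation}

\textbf{The loss in state 0.} We have $z_0=\int_{z_1}^1c(y)\,\dd y\le\int_0^1c(y)\one\{c(y)\le o\}\,\dd y$. For fixed $y$ let $p=c(y)/(1+c(y))$. The condition $c(y)\le o$ means $\theta\ge p$, and it implies $(1-\theta)c(y)\le p$. Hence
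\begin{equation}\label{eq:z0}
\Ex[(1-\theta)z_0;B]\le\Pi_B .
\end{equation}

\textbf{The payment in state 1.} Choose $y'\in[0,z_1]$ so that $c>\Lambda o$ on $(0,y')$ and $c\le\Lambda o$ on $(y',z_1)$. If $y'>\eta_1$, then
\[
z_0\ge J(\eta_1)\ge\int_0^\infty\Lambda o\,(y'-\eta_1-ms)^+\,\dd s\ge\Lambda o\,(y'-\eta_1)^2/2 .
\]
So in all cases
\[
\theta(z_1-\eta_1)\le\theta\int_0^1\one\{o\le c(y)\le\Lambda o\}\,\dd y+\sqrt{2\theta(1-\theta)z_0/\Lambda}.
\]
For fixed $y$, the indicator confines the odds, and therefore also $\theta$, to an interval whose endpoints have ratio at most $\Lambda$. Apply \eqref{eq:tail} to the first term. Apply Cauchy--Schwarz and \eqref{eq:z0} to the second, using $\Ex[\theta;B]\le\Lambda\Pi$. Since $R(\theta)\le(1-\theta)z_0+\theta(z_1-\eta_1)$, we obtain
\begin{equation}\label{eq:side}
\Ex[R(\theta);B]\le\Pi_B(2+\ln\Lambda)+\sqrt{2\Pi\,\Pi_B}\le\Pi_B\ln\Lambda+4\Pi .
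\end{equation}

\textbf{Combining the two sides.} Let $\epsilon=1/(4+\ln\Lambda)$, $B_0=(0,\epsilon]$ and $B_1=[1-\epsilon,1)$. Define $\Pi_{B_1}$ with $1-\theta$ in place of $\theta$, so that \eqref{eq:side} holds for both sets. The remaining types contribute at most $\Ex[V_\theta\one\{V_\theta>\epsilon\}]\le\Pi(1+\ln(1/\epsilon))$.

We claim that $\Rev_1\ge(1-2\epsilon)(\Pi_{B_0}+\Pi_{B_1})$. Take prices $p_0,p_1\le\epsilon$ for the two sets, and assume $p_0\le p_1$ by symmetry. Offer full information at the price $p_1$. At the price $(1-2\epsilon)p_0$, offer the experiment that announces state $1$ with probability $1-2\epsilon$ when $q=1$, and is silent otherwise.

This experiment is worthless to types in $B_1$, who take action $1$ even after silence. So those with $1-\theta\ge p_1$ buy full information. It is worth $(1-2\epsilon)\theta$ to a type in $B_0$. So those with $\theta\ge p_0$ buy one of the two offers, and pay at least $(1-2\epsilon)p_0$. This proves the claim.

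Finally, $\Pi\le\Rev_1$ and $\ln\Lambda/(1-2\epsilon)\le\ln\Lambda+2$. Adding the three contributions gives Part 2.

\subsection{A Matching Example}

Let $n$ be large and $\alpha=1/\ln n$. Type $k\in\{1,\dots,n\}$ has odds $o_k=e^{\alpha(k-n)}/n$, and $\Prob[o\ge o_k]=e^{-\alpha(k-1)}$. Then $\Pi\le o_1$. In a one-round mechanism each type pays only an entry fee, which is at most his $z_0$. All beliefs are at most $1/n$, so \eqref{eq:z0} gives $\Rev_1\le o_1/(1-1/n)$.

Now consider the schedule
\[
z_0(k)=\frac1n\sum_{i\le k}o_i,\qquad z_1(k)=1-\frac kn .
\]
It is admissible, because $z_0(k')+o_kz_1(k')=o_k+\frac1n\sum_{i\le k'}(o_i-o_k)$ is minimized at $k'=k$, where it is at most $o_k$.

Let $j=\lfloor\ln n\,(\ln n-3\ln\ln n)\rfloor$, so that $je^{\alpha j}\le n/\ln n$. Fix $k$ with $n/\ln n\le k\le n-j$. Then $z_1(k)\ge1/n\ge z_0(k)$. Take $N=1$ and $\eta=z_1(k+j)$, which gives $d=j/(k+j)$. The average of the first $k+j$ odds is at most $e^{\alpha j}$ times the average of the first $k$. Hence
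\[
A_2=d\,\varphi(\eta)=\frac j{k+j}\,z_0(k+j)\le\frac{je^{\alpha j}}k\,z_0(k)\le z_0(k).
\]
By Lemma~\ref{lem:implement}, a two-round protocol implements $z(k)$ with expected payment at least $\theta_kj/n$. That lemma and its mirror image also provide two-round protocols for all other types.

There are $n(1-O(\alpha))$ values of $k$ in the range above, and each has $f_k\theta_k\ge o_1\alpha(1-O(\alpha))$. Therefore
\[
\Rev_2\ge o_1\,\alpha j\,(1-O(\alpha))=o_1\big(\ln n-O(\ln\ln n)\big).
\]
This completes the proof of Theorem~\ref{thm:two}.

\end{document}
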